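\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Frechet}{Fr\'echet}
\newcommand{\eps}{\varepsilon}
\newcommand{\dF}{\delta_F}
\newcommand{\dD}{\delta_D}
\newcommand{\opt}{\delta^*}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{\Frechet{} Distance for $\kappa$-Bounded and Backbone Curves, Simplified}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the approximation results of Aronov, Har-Peled,
Knauer, Wang and Wenk for the \Frechet{} distance. For curves with $n$ and $m$
vertices in $\R^d$, the second of them $\kappa$-bounded, the discrete distance
is $\eps$-approximated in $O(m\log(n/\eps)+n\kappa^d(\log n+\eps^{-d}))$ time.
For two backbone curves with $m\le n$, both the discrete and the continuous
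distance are $\eps$-approximated in $O(nm^{1-2/d}(\log n+\eps^{-2}))$ time. The
algorithms use only sorting, binary search and a sweep of the free-space
diagram. In particular, gaps between sorted coordinates take the place of the
well-separated pair decomposition.
\end{abstract}

\section{Introduction}

The \Frechet{} distance compares two curves while respecting the order of their
points. It is the shortest leash with which a person and a dog can traverse one
curve each, neither of them ever turning back. For polygonal curves with $n$ and
$m$ vertices, the classical algorithms take roughly $nm$ time, both for the
continuous distance~\cite{AG95} and for the discrete distance, which looks only
at vertices~\cite{EM94}.

Aronov et al.~\cite{AHKWW} showed that approximation is much faster for two
families: the $\kappa$-bounded curves of Alt et al.~\cite{AKW04}, and backbone
curves, which model proteins. Their main result is a framework with two
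applications.
\begin{itemize}
\item[(A)] If the answer to a problem is a distance between two of $N$ given
  points, then $O(\log N)$ coarse and $O(\log(1/\eps))$ fine approximate
  decisions suffice to $\eps$-approximate it, with $O(N\log N)$ preprocessing
  \cite[Theorem 3.1]{AHKWW}.
\item[(B)] If the curve with $m$ vertices is $\kappa$-bounded, the discrete
  distance can be $\eps$-approximated in
  $O((m+n\kappa^d/\eps^d)\log(n/\eps))$ time \cite[Lemma 3.4]{AHKWW}.
\item[(C)] For two backbone curves, the distance can be $\eps$-approximated in
  $O(\eps^{-3}(n+m)\log(nm))$ time in the plane and in
  $O(\eps^{-3}nm^{1/3}\log(nm))$ time in three dimensions
  \cite[Theorem 3.6]{AHKWW}.
\end{itemize}
Their proof uses a well-separated pair decomposition (WSPD)~\cite{CK95},
approximate range searching, a case analysis of correspondences, and a packing
argument in spherical shells. Statement (C) is made for the continuous distance,
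but the details are given only for the discrete one.

Driemel et al.~\cite{DHW12} treated the continuous distance for $c$-packed,
$\kappa$-bounded and low-density curves; the last family includes backbones.
They avoid range searching by exploring only the reachable free space. Their
search combines a WSPD with an analysis of vertex--edge and monotonicity events,
and their bound for low-density curves rests on a separate packing lemma. The
simplest later treatment known to us is that of Conradi et al.~\cite{CHHO25},
for $c$-packed curves. It starts from an estimate supplied by another
\Frechet{} approximation algorithm, such as the greedy one of Bringmann and
Mulzer~\cite{BM16}, and so depends on the analysis of that algorithm. Better
dependence on $\eps$ is obtained in~\cite{BK17,CHUR26}, and Blank et
al.~\cite{BDHR26} reach linear time for $c$-packed curves, all with additional
machinery.

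\paragraph{Our results.}
We prove (A), (B) and (C), the last for both distances, as
Theorems~\ref{thm:fuzzy}, \ref{thm:kappa} and~\ref{thm:backbone}. The bounds are
somewhat better than those above, but comparable ones appear in~\cite{DHW12};
the contribution is the proof. It rests on three observations.

First, the search does not need a list containing a constant-factor estimate of
the answer, which is what a WSPD provides. A polynomial factor is enough, and
the gaps between sorted coordinates form such a list (Lemma~\ref{lem:gaps}).
Second, simplification amounts to moving each vertex slightly, so its error can
be bounded without constructing a correspondence (Lemma~\ref{lem:simp}). Third,
the simplification cuts a backbone into blocks that have many vertices and small
radius. Counting blocks bounds the free space at all scales and for both
distances at once (Lemma~\ref{lem:count}). The only result we import is the
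standard decision procedure recalled in Section~\ref{sec:prelim}.

Several ingredients are not ours. Fuzzy decisions on greedily simplified curves,
the separation argument of Section~\ref{sec:kappa}, and the idea of charging
simplified vertices to original ones are from~\cite{AHKWW}. The simplification
drops the last vertex, as in~\cite{CF21,CHHO25}. Refining the accuracy
geometrically during a search appears in~\cite{HR15}. We have not seen
Lemma~\ref{lem:gaps} elsewhere, but it is related to the folklore fact that the
edges of a minimum spanning tree approximate all distances within a factor of
$n$, and to the use of sorted edge lengths in~\cite{BM16} and of one-dimensional
decompositions in~\cite{HRW24}. Lemma~\ref{lem:long} is implicit in the list of
critical values in~\cite{AG95}. Its proof uses the portals of~\cite{HRR25}, and
long edges were exploited earlier in~\cite{GMMW19,CF21}.

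\section{Preliminaries}
\label{sec:prelim}

We work in the real RAM, the dimension $d$ is fixed, and $\norm{\cdot}$ is the
$L_1$, $L_2$ or $L_\infty$ norm. By comparing volumes, a ball of radius $\rho$
contains $O((1+\rho/r)^d)$ points that are pairwise at least $r$ apart. We call
this the \emph{packing bound}.

\paragraph{Continuous and discrete \Frechet{} distance.}
Let $\pi=\langle p_1,\dots,p_n\rangle$ and $\sigma=\langle q_1,\dots,q_m\rangle$
be polygonal curves, with $n,m\ge2$. We view them as piecewise linear maps on
$[1,n]$ and $[1,m]$, with $\pi(i)=p_i$ and $\sigma(j)=q_j$. The \emph{leash} at
a point $(s,t)\in[1,n]\times[1,m]$ is $\norm{\pi(s)-\sigma(t)}$, and the
\emph{width} of a path in this rectangle is its largest leash. The distance
$\dF(\pi,\sigma)$ is the minimum width of a path from $(1,1)$ to $(n,m)$ that is
nondecreasing in both coordinates. The discrete distance $\dD(\pi,\sigma)$ is
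defined in the same way for sequences of grid points with steps $(1,0)$, $(0,1)$
and $(1,1)$.

The integer grid cuts the rectangle into \emph{cells}, one for each pair of
edges. On a cell the leash is the norm of an affine map, hence convex. A side of
a cell corresponds to a vertex of one curve and an edge of the other. Its
\emph{value} is the distance between them, that is, the smallest leash on the
side. A monotone path from $(1,1)$ to $(n,m)$ runs through a \emph{staircase} of
cells, leaving each cell but the last through its right or top side. (A diagonal
passage through a grid point counts as two such moves.)

\paragraph{Decision problem.}
Given $\delta$, a point is \emph{reachable} if a monotone path of width at most
$\delta$ leads to it from $(1,1)$. In the discrete case, the reachability of a
grid point is determined by its leash and its three predecessors. In the
continuous case, the reachable parts of the right and top sides of a cell are
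intervals, computable in constant time from those of the left and bottom
sides~\cite{AG95}.

The \emph{sweep} applies these rules column by column, from bottom to top,
keeping the reachable part of the previous column in a sorted list. After the
start, it visits only grid points with a reachable predecessor, or cells with a
reachable point on their left or bottom side (compare
\cite[Section~3.1]{DHW12}). It thus decides whether the distance is at most
$\delta$ in $O(n+m+W)$ time and $O(n+m)$ space. Here $W$ is the number of pairs
of vertices (for $\dD$) or pairs of edges (for $\dF$), one from each curve, that
are within distance $\delta$. In the continuous case, the sweep visits the whole
staircase of every monotone path of width at most $\delta$.

\paragraph{Approximations.}
Let $\opt\ge0$ be the quantity sought, and let $0<\eps<1$. An
\emph{$\eps$-approximation} is a number between $(1-\eps)\opt$ and
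$(1+\eps)\opt$. A decision procedure is \emph{$\eta$-fuzzy}, or has
\emph{accuracy} $\eta$, if for every threshold $\delta>0$ the answer ``yes''
implies $\opt\le(1+\eta)\delta$ and the answer ``no'' implies
$\opt\ge(1-\eta)\delta$.

\section{Approximation by Sorting and Simplification}

We first reduce approximation to fuzzy decisions, and then describe a single
fuzzy decision procedure. The last two subsections bound its cost for the two
families.

\subsection{From fuzzy decisions to an approximation}

For $R\ge2$, call a finite set $L$ of nonnegative numbers an \emph{$R$-guide}
for $\opt$ if some $g\in L$ satisfies $g\le\opt\le Rg$. We need not know which
element $g$ is.

\begin{lemma}\label{lem:gaps}
Let $P$ and $Q$ be sets of $n$ and $m$ points in $\R^d$. Suppose that
$\opt=\norm{p-q}$ for some $p\in P$ and $q\in Q$, and that every point of $Q$ is
within $\opt$ of some point of $P$. Then a $2dn$-guide of size at most $dn$ can
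be computed in $O((n+m)\log n)$ time.
\end{lemma}

\begin{proof}
On each axis, sort the coordinates of $P$, and put half of each gap between
consecutive coordinates into $L$. By binary search, find the distance from each
coordinate of each point of $Q$ to the nearest coordinate of $P$ on the same
axis. Add the largest of these distances, $E$, to $L$. By assumption,
$E\le\opt$.

Let $g\ge E$ be the largest element of $L$ not exceeding $\opt$. Fix an axis,
let $u$ and $v$ be the coordinates of $p$ and $q$, and let $u'$ be the
coordinate of $P$ nearest to $v$. Then $|u-u'|\le\opt+E\le2\opt$. So each of the
at most $n-1$ gaps between $u$ and $u'$ is at most $2\opt$, and therefore at
most $2g$. Hence $|u-v|\le2(n-1)g+E\le2ng$. Summing over the axes gives
$\opt\le2dng$.
\end{proof}

\begin{lemma}\label{lem:search}
Given an $R$-guide $L$, one can $\eps$-approximate $\opt$ by sorting $L$ and
making $O(\log(|L|R))$ decisions with accuracy $1/10$, followed by
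$O(\log(1/\eps))$ decisions with accuracies $\eta>\eps/4$. The latter accuracies
satisfy $\sum\eta^{-a}=O(\eps^{-a})$ for every fixed $a>0$.
\end{lemma}

\begin{proof}
Let $g_1<\dots<g_s$ be the positive elements of $L$, and let $g_0=0$. To test an
index $k$, make a decision with threshold $g_k/2$ and accuracy $1/10$. Then
``yes'' implies $\opt<g_k$, and ``no'' implies $\opt\ge g_k/3$. Count index $0$
as ``no'' and index $s+1$ as ``yes''. Binary search finds a ``no'' at some $k$
with a ``yes'' at $k+1$, whether or not the answers are monotone. All elements
of $L$ above $g_k$ exceed $\opt$, so $g_k/3\le\opt\le Rg_k$. If $k=0$, return
$0$. Otherwise set $[x,y]=[g_k/3,Rg_k]$.

While $x<(1-\eps)y$, make a decision with
\[
  \delta=\sqrt{xy}\qquad\text{and}\qquad
  \eta=\min\{1/10,\ (1-x/y)/4\}.
\]
On ``yes'' set $y=(1+\eta)\delta$, and on ``no'' set $x=(1-\eta)\delta$. This
keeps $\opt$ in $[x,y]$, so the final $x$ is an $\eps$-approximation.

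Put $\lambda=\ln(y/x)$. Since $\eta\le\min\{1/10,\lambda/4\}$, a round replaces
$\lambda$ by at most $\lambda/2+10\eta/9\le7\lambda/9$. Initially
$\lambda=\ln(3R)$, so $O(\log R)$ rounds have $\eta=1/10$. In the remaining
rounds $\lambda<1$, $\eta>\eps/4$ and $\eta=\Theta(\lambda)$. As $\lambda$
decreases geometrically, both claims about these rounds follow.
\end{proof}

Apply the two lemmas with $Q=P$, and note that an $(\eps/4)$-fuzzy procedure is
also $\eta$-fuzzy for every $\eta>\eps/4$. This gives (A).

\begin{theorem}\label{thm:fuzzy}
Suppose that $\opt$ is the distance between two of $N$ given points in $\R^d$,
and that an $\eta$-fuzzy decision takes $T(\eta)$ time. Then $\opt$ can be
$\eps$-approximated in $O(N\log N+T(1/10)\log N+T(\eps/4)\log(1/\eps))$ time.
\end{theorem}

In our applications $T(\eta)=O(A+B/\eta^a)$, and the search of
Lemma~\ref{lem:search} then takes time
\begin{equation}\label{eq:cost}
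  O\bigl(|L|\log|L|+(A+B)\log(|L|R)+A\log(1/\eps)+B/\eps^a\bigr).
\end{equation}
Lemma~\ref{lem:gaps} applies to $\opt=\dD(\pi,\sigma)$, with $P$ and $Q$ the two
vertex sets: an optimal sequence matches every vertex of $\sigma$, and its width
is a distance between two vertices.

\subsection{Fuzzy decisions by simplification}

Given $\mu>0$, cut the vertex sequence of a curve into \emph{blocks} in one
scan. The first vertex of a block is its \emph{leader}, and the next block
starts at the first later vertex that is more than $\mu$ away from this leader.
Let $\widetilde\pi$ and $\widetilde\sigma$ be the curves through the leaders of
$\pi$ and of $\sigma$. (For $\dF$, a lone leader is treated as an edge of length
zero.)

\begin{lemma}\label{lem:simp}
Replacing $\pi,\sigma$ by $\widetilde\pi,\widetilde\sigma$ changes each of $\dD$
and $\dF$ by at most $2\mu$.
\end{lemma}

\begin{proof}
Move every vertex to the leader of its block. By linear interpolation, every
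point $\pi(s)$ and $\sigma(t)$ moves by at most $\mu$, so every leash changes by
at most $2\mu$. The resulting curves are $\widetilde\pi$ and $\widetilde\sigma$
with some vertices repeated consecutively, and such repetitions affect neither
distance.
\end{proof}

So, for either distance, the following procedure is $\eta$-fuzzy: \emph{simplify
both curves with $\mu=\eta\delta/2$, and run the sweep on $\widetilde\pi$ and
$\widetilde\sigma$ with threshold $\delta$}. It takes $O(n+m+W)$ time, where $W$
now refers to the simplified curves. It remains to bound $W$.

\subsection{\Frechet{} distance for $\kappa$-bounded curves}
\label{sec:kappa}

For $\kappa\ge1$, a curve is \emph{$\kappa$-bounded} if, for any two of its
points $u$ and $v$, every point of the subcurve between them is within
$\frac\kappa2\norm{u-v}$ of $u$ or of $v$.

Let $\sigma$ be $\kappa$-bounded, let $u$ be a leader of $\sigma$, and let $v$
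be any later leader. The leader $u'$ that follows $u$ lies on the subcurve from
$u$ to $v$, so
\[
  \mu<\norm{u-u'}\le(1+\kappa/2)\norm{u-v}.
\]
Thus the leaders of $\sigma$ are pairwise at least $\mu/(1+\kappa/2)$ apart. By
the packing bound, $O((\kappa/\eta)^d)$ of them lie within $\delta$ of any
vertex of $\widetilde\pi$. For the discrete distance we therefore have
$W=O(n\kappa^d/\eta^d)$. Lemma~\ref{lem:gaps} and~\eqref{eq:cost}, with $A=m$,
$B=n\kappa^d$ and $a=d$, give the following, which implies (B).

\begin{theorem}\label{thm:kappa}
Let $\pi$ be any polygonal curve with $n$ vertices in $\R^d$, and let $\sigma$
be a $\kappa$-bounded one with $m$ vertices. Then $\dD(\pi,\sigma)$ can be
$\eps$-approximated in $O(m\log(n/\eps)+n\kappa^d(\log n+\eps^{-d}))$ time and
$O(n+m)$ space.
\end{theorem}

\subsection{\Frechet{} distance for backbone curves}

Let $d\ge2$, and fix constants $0<c_1\le c_2$. In a \emph{backbone curve}, all
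edge lengths lie in $[c_1,c_2]$, and nonconsecutive vertices are at least $1$
apart. By the packing bound, a ball of radius $\rho$ contains $O((1+\rho)^d)$ of
its vertices.

\begin{lemma}\label{lem:count}
For two backbone curves, and for either distance, an $\eta$-fuzzy decision takes
$O(m+nm^{1-2/d}/\eta^2)$ time.
\end{lemma}

\begin{proof}
Consecutive leaders are more than $\mu$ apart, so every block except the last on
each curve has at least
\[
  k=\max\{1,\mu/c_2\}=\Omega(\eta(1+\delta))
\]
vertices. In particular, $\pi$ has at most $1+n/k$ leaders.

Simplified edges have length at most $\mu+c_2$. Representing each edge by its
first endpoint, we see that for either distance $W$ is at most the number of
pairs of leaders $p$ of $\pi$ and $q$ of $\sigma$ with
$\norm{p-q}\le\delta+2(\mu+c_2)$. Fix $p$. The entire block of each such $q$
lies in the ball of radius $\delta+3\mu+2c_2=O(1+\delta)$ about $p$. A ball of
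this radius contains at most $M$ vertices of $\sigma$, where
\[
  M=\min\{m,\ O((1+\delta)^d)\}=O\bigl(m^{1-2/d}(1+\delta)^2\bigr).
\]
The blocks are disjoint, so there are at most $1+M/k$ choices of $q$. Hence
\[
  W\le(1+n/k)(1+M/k)\le1+n+m+nM/k^2=O(m+nm^{1-2/d}/\eta^2).\qedhere
\]
\end{proof}

Together with Lemma~\ref{lem:gaps}, this settles the discrete distance. For the
continuous distance we still need a guide, and only small distances require an
argument.

\begin{lemma}\label{lem:long}
If all edges of $\pi$ and $\sigma$ are longer than $2\dF$, then $\dF$ equals
$\norm{p_1-q_1}$, $\norm{p_n-q_m}$, or the value of a side in the staircase of
an optimal path.
\end{lemma}

\begin{proof}
Slide each point at which an optimal path passes from one cell of its staircase
to the next to a point of smallest leash on the same side. Join $(1,1)$, the new
points and $(n,m)$ by segments. By convexity, the width of the new path is one
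of the listed numbers and is at most $\dF$. It suffices to show that the new
path is monotone.

This can fail only for a segment joining opposite sides of a cell. Such sides
correspond to one edge $e$ and to two consecutive vertices of the other curve.
These vertices are more than $2\dF$ apart, so the balls of radius $\dF$ about
them meet $e$ in disjoint intervals. Each of the two points slides within its
own interval, so their order along $e$ does not change.
\end{proof}

Set $b=c_1/2$, and run the continuous sweep on the original curves with
threshold $b$. An edge of $\pi$ is within $b$ of only $O(1)$ edges of $\sigma$,
by the packing bound, so $O(n)$ cells are visited. Let $L$ consist of $b$,
$\norm{p_1-q_1}$, $\norm{p_n-q_m}$, and the values of the sides of the visited
cells. If $\dF<b$, then $\dF\in L$ by Lemma~\ref{lem:long}. Otherwise
$g=\max\{b,\norm{p_1-q_1}\}\in L$ satisfies
\[
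  g\le\dF\le g+c_2(n+m)\le\bigl(1+c_2(n+m)/b\bigr)g,
\]
since the two curves have total length at most $c_2(n+m)$. In both cases $L$ is
an $O(n+m)$-guide of size $O(n)$. Applying~\eqref{eq:cost} with $A=m$,
$B=nm^{1-2/d}$ and $a=2$, we obtain our last result.

\begin{theorem}\label{thm:backbone}
For backbone curves $\pi$ and $\sigma$ with $n$ and $m$ vertices in $\R^d$,
$d\ge2$, both $\dD(\pi,\sigma)$ and $\dF(\pi,\sigma)$ can be $\eps$-approximated
in
\[
  O\bigl(m\log(nm/\eps)+nm^{1-2/d}(\log(nm)+\eps^{-2})\bigr)
\]
time and $O(n+m)$ space.
\end{theorem}

Taking $d=2$ and $d=3$ gives (C), with $\eps^{-3}\log(nm)$ improved to
$\eps^{-2}+\log(nm)$ when $m\le n$. The three-dimensional bound in (C) omits the
additive cost of scanning $\sigma$, which is present in the decision procedure
behind it \cite[Lemma 3.5]{AHKWW}. We have kept this term. It is absorbed
whenever $m=O(n^{3/2})$, and in particular if the curves are named so that
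$m\le n$.

\section{Conclusions and Discussion}

One search and one decision procedure prove all the approximation bounds (A),
(B) and (C), with no geometric data structure. The exact algorithm based on
switching cells in \cite[Section 4]{AHKWW} is an independent result, which we
have not treated.

Lemma~\ref{lem:gaps} assumes nothing about the curves, so it supplies the search
for any family that has a fast fuzzy decision procedure for $\dD$. Our guide for
$\dF$, in contrast, uses the backbone conditions. For arbitrary curves, Colombe
and Fox~\cite{CF21} reduce approximation to decision by a longer argument. It
would be interesting to know whether an equally elementary guide exists in that
generality.

\end{document}
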